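\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cR}{{\cal R}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\oE}{\overline{E}}

\begin{document}

\title{Jet extension of symmetric differentials for bounded symmetric domains.}
\author{Claude}
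\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

By ``jet extension'' we mean the following problem, which Adachi solved in \cite{A} for compact Riemann surfaces. Let $\Omega$ be a bounded symmetric domain and $\Gamma$ a torsion free discrete group of automorphisms of it. Put
$$\Sigma:=\Gamma\backslash\Omega,\qquad X:=\Gamma\backslash(\Omega\times\Omega),$$
where $\Gamma$ acts diagonally on the product. Then $X$ is an $\Omega$-bundle over $\Sigma$, and it contains $\Sigma$ as the diagonal. If a holomorphic function on $X$ vanishes to order $N$ along $\Sigma$, its leading term is a symmetric differential, i.e. a holomorphic section of ${\rm Sym}^NT^\ast_\Sigma$. One asks which symmetric differentials are leading terms, and how slowly the function can be made to grow at the boundary of $X$. Growth is measured by a scale of weighted Bergman spaces $A^2_\alpha(X)$, $\alpha>-1$, which shrink as $\alpha$ decreases.

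For $\Omega$ the disc and $\Sigma$ compact, Adachi proved that every differential is the leading term of a function lying in all the spaces $A^2_\alpha(X)$. The general $L^2$-estimates for $\db$ stop at $\alpha=-1/2$ in this situation. Lee and Seo proved the same theorem for compact ball quotients in \cite{LS1}, and showed that the extensions span a dense subspace of $\cO(X)$. They later treated certain ball bundles over compact K\"ahler manifolds in \cite{LS2} and non-compact ball quotients in \cite{LS3}, and they gave an integral formula for the extension in \cite{LS4}. All these articles concern domains of rank one, and we know of no treatment of higher rank.

There is a parallel literature in representation theory. Peng and Zhang \cite{PZ}, Kobayashi and Pevzner \cite{KP} and Nakahama \cite{Na} construct explicit intertwining operators between a tensor product of two holomorphic discrete series representations and its summands. The space $\cO(\Omega\times\Omega)$ corresponds to the value $0$ of both parameters, which is far outside the discrete series, and at which denominators in such formulae may vanish.

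\medskip

In this article we solve the problem for every bounded symmetric domain, and the answer differs from the one in rank one. Suppose that $\Omega$ is irreducible, of rank $r$ and root multiplicity $a$, and for the moment that $\Sigma$ is compact. Symmetric differentials decompose into types, indexed by signatures $m=(m_1\ge\dots\ge m_r\ge0)$. Let $\ell$ be the number of indices $j$ with $m_j>m_r$, and let $q:=m_r-\ell a/2$. We prove that {\it a non-zero differential of type $m$ extends to $X$ if and only if
$$q\in\Bigl\{0,\frac a2,a,\frac{3a}2,\dots\Bigr\}\qquad\mbox{or}\qquad q>(r-\ell-1)\frac a4 .$$
In that case it has an extension which lies in $A^2_\alpha(X)$ for every $\alpha>-1$, and these extensions give an orthogonal decomposition of each $A^2_\alpha(X)$.} The bound $-1$ is sharp. For square integrable differentials and the spaces $A^2_\alpha(X)$, the same holds for every $\Gamma$. See Theorem \ref{thm:main}.

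If $a$ is not divisible by $4$, we show that the remaining types carry no differentials, so that everything extends. This covers the Siegel domains and the domains of rectangular matrices. On the other hand, for every $r\ge2$ we construct a compact quotient of rank $r$ with a differential which does not extend even to a neighbourhood of the diagonal. The smallest example is a quadratic differential on a quotient of the Lie ball of dimension $6$.

\medskip

Let us explain the strategy in the case of the disc. For an automorphism $g$ write $F(g0,gw)=\sum_kf_k(g)w^k$. Then $f_k$ is a smooth $k$-differential, and $F$ is holomorphic when $\db f_k+(k-1)f_{k-1}=0$ for all $k$. The Casimir operator $C$ commutes with this system, and on forms with values in $k$-differentials the Laplacian is $k(k-1)-C$. A holomorphic $m$-differential has $C=m(m-1)$. On this eigenspace the equations can be solved one after the other, and
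$$(1)\qquad\bigl(k(k-1)-m(m-1)\bigr)\,\|f_k\|^2=(k-1)^2\,\|f_{k-1}\|^2 .$$
This is the argument of \cite{A} and \cite{LS1}, written in the language of the Casimir operator. The only resonance in $(1)$ is at $m=0$, $k=1$, and there the right hand side vanishes as well.

In higher rank, $(1)$ becomes a recursion on Young diagrams. It has infinitely many resonances, and its solutions are sums over paths rather than products. What makes it tractable is that the coefficients on its right hand side are non-negative. This gives the exact obstruction to solving the equations. It also allows us to estimate the solutions by comparison with an explicit supersolution.

Splitting a filtered complex by the center of the enveloping algebra is an idea of Bernstein, Gelfand and Gelfand \cite{BGG}; see \cite{CS} for a version which uses only the Casimir operator. Casimir recursions on Young diagrams with two rows appear in the work of Dolan and Osborn on conformal blocks \cite{DO}. Our obstruction for the Lie ball is a relative of the fact, familiar in conformal field theory, that a free scalar field does not occur in the operator product of two scalar fields of equal dimension.

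\medskip

The article is organized as follows.

In section 2 we fix the notation and state the main theorem.

In section 3 we cut the Dolbeault complex of the jet bundle by the Casimir operator and derive the recursion.

In section 4 we prove the main theorem and extend it to reducible domains.

In section 5 we construct the differentials which do not extend.

In section 6 we prove the identities on polynomials used in sections 3 and 4.

\section{The set-up and the main theorem.}

\subsection{Bounded symmetric domains and signatures.}

Our references for this subsection are \cite{Lo} and \cite{FK}. Let $\Omega\subset Z=\C^n$ be an irreducible bounded symmetric domain in its Harish-Chandra realization. Let $G$ be the identity component of ${\rm Aut}(\Omega)$, let $K$ be the stabilizer of $0$, and let $\fg$, $\fk$ be their Lie algebras. We denote by $r$ the rank, by $a$ the root multiplicity and by $p\ge(r-1)a+2$ the genus of $\Omega$. For $r\ge2$ the value of $a$ is $2,\,4,\,1,\,n-2,\,6,\,8$ for the Cartan types I, II, III, IV, V, VI respectively. For $r=1$ we put $a=2$.

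The Bergman kernel of $\Omega$ is a multiple of $h(z,w)^{-p}$, where $h$ is the generic norm. We choose a basis $e_1,\dots,e_n$ of $Z$, with coordinates $w_i$, such that $h(z,w)=1-\sum z_i\overline{w}_i+\cdots$.

A {\it signature} is a sequence of integers $k=(k_1\ge\dots\ge k_r\ge0)$. We identify it with its Young diagram and put $|k|:=\sum k_j$. The {\it content} of the box in row $j$ and column $i$ is
$$\kappa:=(i-1)-(j-1)\frac a2 .$$
We set
$$(\nu)_k:=\prod_{\square\in k}\bigl(\nu+\kappa(\square)\bigr),\qquad c(k):=2\sum_{\square\in k}\kappa(\square)=\sum_jk_j\bigl(k_j-1-(j-1)a\bigr).$$
Note that $p-1+\kappa>0$ for every box. We write $k'\nearrow k$ if $k$ is obtained from $k'$ by adding one box. In a formula involving such a pair, $\kappa$ always denotes the content of that box.

Let $\cP:=\C[w_1,\dots,w_n]$. We give it the Fischer inner product, for which $\|1\|=1$ and multiplication by $w_i$ is adjoint to $\partial_i:=\partial/\partial w_i$. By Schmid's theorem \cite{S}, $\cP=\oplus_k\cP_k$ is an orthogonal sum, over all signatures, of irreducible and pairwise non-isomorphic $K$-modules, and $\cP_k$ consists of forms of degree $|k|$. We denote by $\pi_k$ the projection onto $\cP_k$ and put $d_k:=\dim\cP_k$.

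\begin{definition}
Let $m$ be a signature. Let $\ell$ be the number of $j$ with $m_j>m_r$, and let $q:=m_r-\ell a/2$. Thus $q$ is the content of the lowest box which can be added to $m$. We write $\N=\{0,1,2,\dots\}$.

i) $m$ is {\it regular} if $q\in\frac a2\N$ or $q>(r-\ell-1)a/4$.

ii) $m$ is {\it exceptional} if $4q/a$ is an odd integer with $1\le4q/a\le r-\ell-1$.
\end{definition}

An exceptional signature is not regular. If one exists then $r\ge2$, and $4m_r/a=4q/a+2\ell$ is odd, so that $4$ divides $a$.

\subsection{The bundle $X$ and its Bergman spaces.}

Let $\Gamma\subset G$ be a torsion free discrete subgroup, and let $\Sigma$ and $X$ be as in the Introduction. The decomposition of $\cP$ gives a decomposition of holomorphic vector bundles ${\rm Sym}^NT_\Sigma^\ast=\oplus_{|k|=N}\cE_k$. Sections of $\cE_k$ are functions $\psi\colon\Gamma\backslash G\to\cP_k$ with $\psi(gu)(w)=\psi(g)(uw)$ for $u\in K$. We use the $L^2$-norm on $\Gamma\backslash G$, and we denote by $H_k$ the Hilbert space of square integrable holomorphic sections of $\cE_k$.

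For a function $F$ on $X$ we put $\widetilde F(g,w):=F(g0,gw)$. If $F$ is holomorphic near the diagonal, we expand in $w$:
$$\widetilde F(g,\cdot)=\sum_kF_k(g),\qquad F_k(g)\in\cP_k .$$
The {\it Taylor coefficients} $F_k$ are smooth sections of the bundles $\cE_k$. The function $F$ vanishes to order at least $N$ along the diagonal if and only if $F_k=0$ for $|k|<N$. Its leading term in degree $N$ is then $\sum_{|k|=N}F_k$.

For $\nu>p-1$ let $\mu_\nu$ be the probability measure on $\Omega$ proportional to $h(w,w)^{\nu-p}dw$. For $\alpha>-1$ we let $A^2_\alpha(X)$ be the space of $F\in\cO(X)$ for which
$$(2)\qquad\|F\|^2_\alpha:=\int_{\Gamma\backslash G}\int_\Omega|\widetilde F(g,w)|^2\,d\mu_{p+\alpha}(w)\,dg=\sum_k\frac{\|F_k\|^2}{(p+\alpha)_k}$$
is finite. The second equality is the Faraut-Kor\'anyi formula, recalled in section \ref{sec:poly}. Up to a constant depending on $\alpha$, this is the integral of $|F|^2$ over $X$ against the measure
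$$\Bigl(\frac{h(z,z)h(w,w)}{|h(z,w)|^2}\Bigr)^{\alpha}\frac{dz\,dw}{|h(z,w)|^{2p}}.$$
For compact quotients of the disc and of the ball we recover the spaces of \cite{A} and \cite{LS1}.

\subsection{The statements.}

\begin{theorem}\label{thm:main}
Let $\Gamma\subset G$ be any torsion free discrete subgroup.

\smallskip
a) If $m$ is regular, there is a linear map $\Phi\colon H_m\to\bigcap_{\alpha>-1}A^2_\alpha(X)$ such that $\Phi(\psi)$ vanishes to order at least $|m|$ along the diagonal and has leading term $\psi$. Moreover $\|\Phi(\psi)\|_\alpha^2=\gamma_\alpha(m)\|\psi\|^2$, where the finite positive constant $\gamma_\alpha(m)$ does not depend on $\Gamma$.

\smallskip
b) Suppose that $m$ is not regular. Let $F$ be holomorphic near the diagonal, with square integrable Taylor coefficients; this last condition is automatic if $\Sigma$ is compact or if $F\in A^2_\alpha(X)$. If $F$ vanishes to order at least $|m|$ along the diagonal, then $F_m=0$.

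\smallskip
c) If $m$ is neither regular nor exceptional, then $H_m=0$.

\smallskip
d) For every $\alpha>-1$ we have an orthogonal Hilbert sum
$$A^2_\alpha(X)=\widehat{\bigoplus_{m\ {\rm regular}}}\Phi(H_m).$$
The expansion of $F$ is $\sum_m\Phi(\psi_m)$, where $\psi_m$ is the orthogonal projection of $F_m$ to $H_m$. If $\Sigma$ is compact, this series converges to $F$ uniformly on compact sets for every $F\in\cO(X)$.

\smallskip
e) If $m\ne0$ is regular, then $\gamma_\alpha(m)\to\infty$ as $\alpha\to-1$. Consequently a holomorphic function with $\sup_{\alpha>-1}\|F\|_\alpha<\infty$ is constant.
\end{theorem}

Part c) also follows from the classification of unitary highest weight modules \cite{EHW}. We include it because it comes out of the same computation as b).

\begin{corollary}
Suppose that $\Sigma$ is compact.

i) A symmetric differential of degree $N$ is the leading term of a holomorphic function on $X$ if and only if its components of exceptional type vanish. This is always the case if $r=1$ or if $4$ does not divide $a$.

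ii) The space $\bigcap_{\alpha>-1}A^2_\alpha(X)$ is infinite dimensional and dense in $\cO(X)$.
\end{corollary}

\begin{proof}
Everything except the infinite dimensionality is contained in the theorem. If $m_r$ is large, then $m$ is regular and $\cP_m$ is the extreme $K$-type of an integrable holomorphic discrete series representation. By \cite{La}, $\dim H_m$ is then the product of the formal degree of that representation and the volume of $\Gamma\backslash G$. In particular $H_m\neq0$.
\end{proof}

\section{Cutting the Dolbeault complex of the jet bundle by the Casimir operator.}

\subsection{The complex.}

The Lie algebra $\fg$ is the sum of $\fk$ and of the space of vector fields $\xi_v(w)=v-Q(w)v$, $v\in Z$. Here $Q(w)v$ is quadratic in $w$ and conjugate linear in $v$; for rectangular matrices, $Q(w)v=wv^\ast w$. Let $Y_i$ be the holomorphic derivative along $Q(w)e_i$. The operators $Y_i$ commute with each other and raise the degree of a polynomial by one. The following lemma is proved in section \ref{sec:poly}.

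\begin{lemma}\label{lemma:poly}
a) The operators $\pi_kw_i\pi_{k'}$ and $\pi_kY_i\pi_{k'}$ vanish unless $k'\nearrow k$. In that case $\pi_kY_i\pi_{k'}=\kappa\,\pi_kw_i\pi_{k'}$, and there is a number $\beta=\beta(k',k)>0$ such that
$$\sum_i\|\pi_k(w_if)\|^2=\beta\,\|f\|^2\qquad\mbox{for all }f\in\cP_{k'}.$$

b) Put $\beta^\ast:=\beta\,d_{k'}/d_k$. For fixed $k$, summing over $k'\nearrow k$, we have
$$\sum\beta^\ast=|k|,\qquad\sum\kappa\beta^\ast=c(k),\qquad\sum\frac{\beta^\ast}{p+\kappa}\le nr .$$

c) For fixed $k'$, summing over the $k$ with $k'\nearrow k$, we have
$$\sum\beta=n+|k'|,\qquad\sum\kappa\beta=c(k')+p|k'| .$$

d) $\sum_kd_k\prod_j(1+k_j)^{-\sigma}<\infty$ for every $\sigma>p-1$.
\end{lemma}

The left invariant vector field on $G$ defined by $\xi_v$ is a sum $E_v+\oE_v$, with $E_v$ complex linear and $\oE_v$ conjugate linear in $v$. We write $E_i$, $\oE_i$ when $v=e_i$. The $\oE_i$ commute with each other, and the formal adjoint of $\oE_i$ is $-E_i$.

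Let $\cC^t_k$ be the space of smooth $K$-equivariant functions $\Gamma\backslash G\to\cP_k\otimes\wedge^t\overline{Z}^\ast$, i.e. of $(0,t)$-forms on $\Sigma$ with values in $\cE_k$. We declare the $d\overline w_i$ orthonormal and put
$$\db:=\sum_i\oE_i\otimes(d\overline w_i\wedge\ ),\qquad R:=\sum_iY_i\otimes(d\overline w_i\wedge\ ).$$
The first operator is the Dolbeault operator of $\cE_k$. The second maps $\cC^t_{k'}$ to the sum of the $\cC_k^{t+1}$ with $k'\nearrow k$. The $\oE_i$ and the $Y_i$ act on different variables, so that
$$\db^2=R^2=\db R+R\db=0 .$$

The map $G\times\Omega\to\Omega\times\Omega$, $(g,w)\mapsto(g0,gw)$, is a principal $K$-bundle. Let $F$ be smooth on $\Omega\times\Omega$ and holomorphic in the second variable, and put $F^g(z,w):=F(gz,gw)$. We differentiate $F(g\exp(t\xi_v)0,\,g\exp(t\xi_v)w)$ at $t=0$ and separate the parts which are linear and conjugate linear in $v$. This gives
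$$(3)\qquad E_i\widetilde F=\frac{\partial F^g}{\partial z_i}(0,w)+\partial_i\widetilde F,\qquad\oE_i\widetilde F=\frac{\partial F^g}{\partial\overline z_i}(0,w)-Y_i\widetilde F .$$
In other words, the vector fields $\oE_i+Y_i$ and $\partial/\partial\overline w_i$ project to a frame of the antiholomorphic tangent space of $\Omega\times\Omega$. A locally integrable $F$ is therefore holomorphic if and only if these fields kill $\widetilde F$ in the sense of distributions. In particular the Taylor coefficients of a holomorphic function satisfy, for every $k$,
$$(\ast)_k\qquad\db F_k+(RF)_k=0,\qquad\mbox{where }(RF)_k:=\sum_{k'\nearrow k}\pi_kRF_{k'} .$$

\begin{definition}
A {\it formal solution} is a family $F=(F_k)_k$ of square integrable elements $F_k\in\cC_k^0$ which satisfies $(\ast)_k$ for all $k$.
\end{definition}

\subsection{The Casimir operator.}

Let $C$ be the multiple of the Casimir element of $\fg$ which has the form $\sum_iE_i\oE_i+C_0$, with $C_0$ in the augmentation ideal of $U(\fk_\C)$. It acts on functions on $\Gamma\backslash G$ and commutes with right translations.

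\begin{lemma}\label{lemma:laplace}
On $\cC^t_k$, for every $t$, we have $\db\,\db^\ast+\db^\ast\db=c(k)-C$.
\end{lemma}

\begin{proof}
Okamoto and Ozeki \cite{OO} proved that, for the homogeneous bundle attached to an irreducible representation of $K$, the Dolbeault Laplacian in all degrees is one and the same constant minus the Casimir operator. So the formula holds with some constant $c'(k)$ in place of $c(k)$. In degree $0$ the left hand side is $-\sum E_i\oE_i$.

The constant does not depend on $\Gamma$, so we take $\Gamma=\{1\}$. Let $0\ne f\in\cP_k$ and $F(z,w):=f(w)$. The function $F_0(g)=f(g0)$ is killed by $\fk$ and by the $\oE_i$, hence by $C$. As $\widetilde F(g,g'0)=F_0(gg')$, we get $C\widetilde F=0$. By $(3)$ we have $-\sum E_i\oE_i\widetilde F=\sum Y_i\partial_i\widetilde F$. The operator $\sum Y_i\partial_i$ acts on $\cP_k$ by $c(k)$, see section \ref{sec:poly}. Therefore $c'(k)F_k=c(k)F_k$, and $F_k(1)=f\ne0$.
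\end{proof}

For $c\in\R$ let $\cH_c$ be the space of $u\in L^2(\Gamma\backslash G)$ such that $Cu=cu$ as distributions. It is closed and $G$-invariant, so the orthogonal projection $\Pi_c$ onto it commutes with $G$. Let $\cA_c$ be the space of $K$-finite vectors of $\cH_c$. A vector of $\cA_c$ is a finite sum of square integrable eigenfunctions of the Laplace operator of the complete manifold $\Gamma\backslash G$. By \cite{Ne} it is a smooth vector of the representation $L^2(\Gamma\backslash G)$. Hence $\cA_c$ is stable under $U(\fg_\C)$, and we may integrate by parts in it.

We say that an element of $\cC^t_k$, or a family of such elements, is {\it of eigenvalue $c$} if its coordinates lie in $\cA_c$. This property is preserved by $\db$, $\db^\ast$ and $R$. By Lemma \ref{lemma:laplace}, every element of $H_m$ is of eigenvalue $c(m)$.

\begin{lemma}\label{lemma:cut}
If $F$ is a formal solution, then $\Pi_cF:=(\Pi_cF_k)_k$ is a formal solution of eigenvalue $c$.
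\end{lemma}

\begin{proof}
The function $\Pi_cF_k$ is $K$-equivariant, so its coordinates lie in $\cA_c$. An equation $\oE_iu=u'$ between elements of $L^2(\Gamma\backslash G)$ can be tested after right convolution with test functions on $G$, and $\Pi_c$ commutes with these convolutions. So $\Pi_c$ preserves the equations $(\ast)_k$.
\end{proof}

\subsection{The recursion.}

\begin{proposition}\label{prop:rec}
Let $F$, $F'$ be families of square integrable elements of the spaces $\cC^0_k$. For every $k$ we have
$$(4)\qquad\langle(RF)_k,(RF')_k\rangle=\sum_{k'\nearrow k}\kappa^2\beta\,\langle F_{k'},F'_{k'}\rangle .$$
If both families are of eigenvalue $c$ and satisfy $(\ast)_k$, then
$$(5)\qquad\bigl(c(k)-c\bigr)\langle F_k,F'_k\rangle=\sum_{k'\nearrow k}\kappa^2\beta\,\langle F_{k'},F'_{k'}\rangle .$$
\end{proposition}

\begin{proof}
For $k'\nearrow k$ consider the $K$-equivariant map
$$T_{k'}\colon\cP_{k'}\longrightarrow\cP_k\otimes\overline Z^\ast,\qquad f\longmapsto\sum_i\pi_k(w_if)\otimes d\overline w_i .$$
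By Lemma \ref{lemma:poly} a) we have $(RF)_k=\sum\kappa\,T_{k'}F_{k'}$ and $T_{k'}^\ast T_{k'}=\beta$. The $\cP_{k'}$ are irreducible and pairwise non-isomorphic, so the images of the $T_{k'}$ are mutually orthogonal. This proves $(4)$. By Lemma \ref{lemma:laplace} the left hand side of $(5)$ is $\langle\db F_k,\db F'_k\rangle$, so $(5)$ follows from $(\ast)_k$ and $(4)$.
\end{proof}

\section{The extension theorem.}

\subsection{The outline.}

The proof of Theorem \ref{thm:main} has five steps.

1) By Lemma \ref{lemma:poly} a), the operator $R$ never adds a box of content $0$. If $m$ is regular, all the other signatures $k$ reached from $m$ have $c(k)>c(m)$. The equations $(\ast)_k$ can then be solved in eigenvalue $c(m)$.

2) If $m$ is not regular, a signature with $c(k)\le c(m)$ is reached by adding a single column. There the two sides of $(5)$ have incompatible signs.

3) A supersolution of $(5)$ shows that the formal solutions of step 1) converge in every $A^2_\alpha(X)$.

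4) Applied to two different solutions, $(5)$ gives orthogonality and completeness.

5) Summing $(5)$ over all $k$ of a given size gives divergence at $\alpha=-1$.

\subsection{The details.}

\subsubsection{Regular signatures.}\label{sec:reg}

Let $\cR(m)$ be the set of signatures $k\supset m$ such that no box of $k\setminus m$ has content $0$.

\begin{lemma}\label{lemma:positive}
If $m$ is regular, $k\in\cR(m)$ and $k\ne m$, then $c(k)>c(m)$.
\end{lemma}

\begin{proof}
We must show that the contents of the boxes of $k\setminus m$ have positive sum. We have $q\ge0$. A box outside $m$ in a row $j\le\ell$ has content at least $m_r+1-(\ell-1)a/2>q$. The other boxes outside $m$ lie in row $\ell+1+s$ and column $m_r+1+t$, with $0\le s\le r-\ell-1$ and $t\ge0$. We call this box $(s,t)$; its content is $q+t-sa/2$.

Suppose that $q=s_1a/2$ with $s_1\in\N$. Then $k$ does not contain the box $(s_1,0)$, so it contains no box $(s,t)$ with $s\ge s_1$. All the boxes of $k\setminus m$ then have positive content.

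Suppose that $q>(r-\ell-1)a/4$. If $k$ contains boxes $(s,t)$ for a given $t$, they are those with $0\le s<s_1$, for some $1\le s_1\le r-\ell$. Their contents add up to $s_1\bigl(q+t-(s_1-1)a/4\bigr)>0$.
\end{proof}

Let $m$ be regular and $\psi\in H_m$. We put $F_m:=\psi$ and $F_k:=0$ for $k\notin\cR(m)$. For the other $k$ we define, by induction on $|k|$,
$$(6)\qquad F_k:=-\frac{\db^\ast(RF)_k}{c(k)-c(m)} .$$
We denote this family by $\Phi(\psi)$. It is of eigenvalue $c(m)$.

\begin{lemma}\label{lemma:solve}
$\Phi(\psi)$ is a formal solution.
\end{lemma}

\begin{proof}
We prove $(\ast)_k$ by induction on $|k|$. For $k=m$ both terms vanish. Let $k\notin\cR(m)$. If $k'\nearrow k$ and $k'\in\cR(m)$, then $\kappa=0$. So $(RF)_k=0$, and again both terms vanish.

In the remaining case, the equations $(\ast)_{k'}$ for $k'\nearrow k$ give
$$\db(RF)_k=-(R\db F)_k=(R^2F)_k=0 .$$
By Lemma \ref{lemma:laplace} we get $\db\,\db^\ast(RF)_k=\bigl(c(k)-c(m)\bigr)(RF)_k$, and this is $(\ast)_k$.
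\end{proof}

We define numbers $t_k\ge0$, depending only on $\Omega$ and $m$, by $t_m=1$, by $t_k=0$ for $k\notin\cR(m)$, and by
$$(7)\qquad\bigl(c(k)-c(m)\bigr)t_k=\sum_{k'\nearrow k}\kappa^2\beta\,t_{k'}$$
for the other $k$. Then $(7)$ holds for all $k$, because in the first two cases both sides vanish.

\begin{lemma}\label{lemma:pairing}
Let $m$ be regular, let $\psi\in H_m$ and let $F$ be any formal solution. Then $\langle F_k,\Phi(\psi)_k\rangle=t_k\langle F_m,\psi\rangle$ for all $k$.
\end{lemma}

\begin{proof}
Neither side changes if we replace $F$ by $\Pi_{c(m)}F$. By Lemma \ref{lemma:cut} we may thus assume that $F$ is of eigenvalue $c(m)$. The two sides agree for $k=m$ and vanish outside $\cR(m)$. For the other $k$ we use $(5)$, $(7)$, Lemma \ref{lemma:positive} and induction on $|k|$.
\end{proof}

\subsubsection{The other signatures: proof of b) and c).}\label{sec:irreg}

Suppose that $m$ is not regular. For $0\le s\le r-\ell$ let $k^s$ be obtained from $m$ by adding one box to each of the rows $\ell+1,\dots,\ell+s$. These boxes have contents $q,\ q-a/2,\ q-a,\dots$, none of which is zero since $q\notin\frac a2\N$. We have
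$$c(k^s)-c(m)=2s\Bigl(q-(s-1)\frac a4\Bigr).$$
As $q\le(r-\ell-1)a/4$, there is a least $s_0$ with $1\le s_0\le r-\ell$ and $c(k^{s_0})\le c(m)$.

Let $F$ be as in b), and suppose that $F_m\ne0$. By $(\ast)_m$ we have $F_m\in H_m$. So the formal solution $F':=\Pi_{c(m)}F$ has $F'_m=F_m$. We apply $(5)$ to the pair $(F',F')$. All the terms on the right hand side are non-negative. Therefore $F'_{k^{s-1}}\ne0$ implies
$$\bigl(c(k^s)-c(m)\bigr)\|F'_{k^s}\|^2>0 .$$
By induction this inequality holds for $s=s_0$, a contradiction. This proves b).

For c), suppose that $0\ne\psi\in H_m$. Put $F_m:=\psi$, define $F_{k^s}$ by $(6)$ for $0<s<s_0$, and put $F_k:=0$ for all other $k$. The signatures between $m$ and $k^{s_0}$ are exactly the $k^s$ with $s\le s_0$. So the proof of Lemma \ref{lemma:solve} gives $(\ast)_k$ for every $k$ strictly contained in $k^{s_0}$. By $(5)$ we have $F_{k^s}\ne0$ for $s<s_0$, and by $(4)$ the form $\eta:=(RF)_{k^{s_0}}$ is non-zero. Now Lemma \ref{lemma:laplace} gives
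$$0\le\|\db\eta\|^2+\|\db^\ast\eta\|^2=\bigl(c(k^{s_0})-c(m)\bigr)\|\eta\|^2 .$$
Hence $c(k^{s_0})=c(m)$, i.e. $q=(s_0-1)a/4$. Since $q\notin\frac a2\N$, the integer $s_0-1$ is odd, and $m$ is exceptional.

\subsubsection{Convergence: proof of a).}\label{sec:conv}

\begin{proposition}
For $m$ regular and $\alpha>-1$, the sum $\gamma_\alpha(m):=\sum_kt_k/(p+\alpha)_k$ is finite.
\end{proposition}

\begin{proof}
Put $u_k:=t_k/d_k$. Then $(7)$ reads
$$\bigl(c(k)-c(m)\bigr)u_k=\sum_{k'\nearrow k}\kappa^2\beta^\ast u_{k'} .$$
Fix $0<\epsilon<\alpha+1$. Put $\varphi(\kappa):=\kappa+\epsilon$ for $\kappa\ge0$ and $\varphi(\kappa):=1$ for $\kappa<0$, and let $\omega_k:=\prod_{\square\in k}\varphi(\kappa(\square))$. For $\kappa\ge0$ we have $\kappa^2/\varphi(\kappa)=\kappa-\epsilon+\epsilon^2/(\kappa+\epsilon)$, and only finitely many negative contents occur. So there is a constant $A>0$ such that, for all contents,
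$$\frac{\kappa^2}{\varphi(\kappa)}\le\kappa-\epsilon+\frac A{p+\kappa} .$$
The three relations of Lemma \ref{lemma:poly} b) now give
$$0\le\sum_{k'\nearrow k}\kappa^2\beta^\ast\omega_{k'}\le\bigl(c(k)-\epsilon|k|+Anr\bigr)\omega_k .$$
Choose $N_0\ge1$ with $\epsilon N_0>Anr+c(m)$. For $|k|\ge N_0$ the right hand side is strictly less than $\bigl(c(k)-c(m)\bigr)\omega_k$; in particular $c(k)>c(m)$. Choose $M$ such that $u_k\le M\omega_k$ for $|k|<N_0$. By induction on $|k|$, we have $u_k\le M\omega_k$ for all $k$.

Let $\nu:=p+\alpha$. For $\kappa\ge0$ we have $\varphi(\kappa)/(\nu+\kappa)=1-(\nu-\epsilon)/(\nu+\kappa)$. Multiplying along each row, we get a constant $M'$ with
$$\frac{t_k}{(\nu)_k}\le M\,d_k\frac{\omega_k}{(\nu)_k}\le M'd_k\prod_j(1+k_j)^{-(\nu-\epsilon)} .$$
As $\nu-\epsilon>p-1$, we conclude by Lemma \ref{lemma:poly} d).
\end{proof}

By Lemma \ref{lemma:pairing} we have $\|\Phi(\psi)_k\|^2=t_k\|\psi\|^2$. So the series $\sum_k\Phi(\psi)_k$ converges for each of the norms $(2)$, and hence in $L^2_{\rm loc}(G\times\Omega)$. Its partial sum over $|k|\le N$ is holomorphic in $w$. By the equations $(\ast)_k$, the operator $\oE_i+Y_i$ sends this partial sum to $Y_i\sum_{|k|=N}\Phi(\psi)_k$, which tends to $0$ as a distribution. The limit is therefore a holomorphic function on $X$, with Taylor coefficients $\Phi(\psi)_k$. We denote it again by $\Phi(\psi)$. This proves a).

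\subsubsection{Orthogonality and completeness: proof of d).}

By $(2)$ and Lemma \ref{lemma:pairing}, for $F\in A^2_\alpha(X)$, $m$ regular and $\psi\in H_m$ we have
$$(8)\qquad\langle F,\Phi(\psi)\rangle_\alpha=\gamma_\alpha(m)\langle F_m,\psi\rangle .$$
If $m'\ne m$ is regular and $|m'|\ge|m|$, the functions in $\Phi(H_{m'})$ have zero Taylor coefficient of type $m$. So the closed subspaces $\Phi(H_m)$ are mutually orthogonal. By $(8)$, the orthogonal projection of $F$ to $\Phi(H_m)$ is $\Phi(\psi_m)$.

Put $F':=F-\sum_m\Phi(\psi_m)$. By $(8)$, $F'_m$ is orthogonal to $H_m$ for every regular $m$. Suppose that $F'\ne0$, and choose $m$ with $F'_m\ne0$ and $|m|$ minimal. Then $F'_m\in H_m$ by $(\ast)_m$, and $m$ is regular by b). This is a contradiction, so $F'=0$.

Now let $\Sigma$ be compact. The topology of $\cO(X)$ is defined by the Hilbert norms
$$\int_{\Gamma\backslash G}\int_\Omega|\widetilde F(g,\rho w)|^2d\mu_p(w)\,dg=\sum_k\frac{\rho^{2|k|}\|F_k\|^2}{(p)_k},\qquad0<\rho<1 .$$
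By Lemma \ref{lemma:pairing}, formula $(8)$ holds for each of them, with another positive constant, and for every $F\in\cO(X)$. By Bessel's inequality $\sum_m\Phi(\psi_m)$ converges in $\cO(X)$. The argument just given shows that its sum is $F$.

\subsubsection{The limit $\alpha=-1$: proof of e).}\label{sec:limit}

Let $m\ne0$ be regular and put $\nu:=p-1$. By monotone convergence, $\gamma_\alpha(m)$ tends to $\sum_NS_N$, where
$$S_N:=\sum_{|k|=N}\frac{t_k}{(\nu)_k}.\qquad\mbox{We also put}\qquad B_N:=\sum_{|k|=N}\bigl(c(k)-c(m)\bigr)\frac{t_k}{(\nu)_k} .$$
We use $(7)$, the inequality $\kappa^2/(\nu+\kappa)\ge\kappa-\nu$ and Lemma \ref{lemma:poly} c), and obtain
$$B_{N+1}=\sum_{|k'|=N}\frac{t_{k'}}{(\nu)_{k'}}\sum_{k:\,k'\nearrow k}\frac{\kappa^2\beta}{\nu+\kappa}\ \ge\ B_N+\bigl(N+c(m)-\nu n\bigr)S_N .$$
The terms of $B_N$ are non-negative. Boxes added to the first row of $m$ have positive content, so $B_N>0$ for $N>|m|$. As $c(k)\le|k|^2-|k|$, we have $B_N\le N^2S_N$ for large $N$. It follows that
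$$B_{N+1}\ge\bigl(1+N^{-1}-O(N^{-2})\bigr)B_N .$$
So there is $\delta>0$ with $B_N\ge\delta N$, and hence $S_N\ge\delta/N$, for large $N$. This proves that $\gamma_\alpha(m)\to\infty$.

If the norms $\|F\|_\alpha$ are bounded, it follows from d) that $F=\Phi(\psi_0)$. As $\cR(0)=\{0\}$, this is the pull-back of the function $\psi_0\in H_0$. Since $[\oE_i,E_i]\in\fk_\C$ kills $\psi_0$, we have $\|E_i\psi_0\|=\|\oE_i\psi_0\|=0$. So $F$ is constant, and Theorem \ref{thm:main} is proved.

\subsection{Reducible domains.}

Let $\Omega=\prod_i\Omega_i$ with $\Omega_i$ irreducible of genus $p_i$, and let $\Gamma\subset\prod_iG_i$ be any torsion free discrete subgroup. A signature is now a tuple $m=(m^{(i)})$ of signatures of the factors, and $\cP_m=\otimes_i\cP_{m^{(i)}}$. We call $m$ regular if all the $m^{(i)}$ are regular. We define $A^2_\alpha(X)$ by the product of the measures $\mu_{p_i+\alpha}$.

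\begin{theorem}
Parts a), b), d) and e) of Theorem \ref{thm:main} hold for every bounded symmetric domain. Moreover $H_m=0$ if some $m^{(i)}$ is neither regular nor exceptional.
\end{theorem}

\begin{proof}
Let $C$, $c(k)$ and $|k|$ be the sums of the corresponding objects for the factors, and let $k'\nearrow k$ mean that a box is added in one factor. In a term attached to a box, read $p$ as the genus of the factor containing that box. The numbers $\kappa$, $\beta$, $\beta^\ast$ are those of that factor.

Lemma \ref{lemma:poly} b), c) and Lemma \ref{lemma:laplace} follow by adding over the factors, with $p|k'|$ replaced by $\sum_ip_i|k'^{(i)}|$. The $\cP_k$ are still irreducible and pairwise non-isomorphic, so Proposition \ref{prop:rec} holds. Lemma \ref{lemma:positive} follows by adding over the factors. In section \ref{sec:irreg} we add the column in any chosen factor where $m^{(i)}$ is not regular. The last series of section \ref{sec:conv} is a product of series, one for each factor. In section \ref{sec:limit} we take $\nu=p_i-1$ in the $i$-th factor, which changes only the constant $\nu n$. The rest of the proof is unchanged.
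\end{proof}

\section{Application to the skew-symmetric case, i.e. to the group ${\rm SO}^\ast(4r)$.}

In this section we show that exceptional differentials exist on compact quotients. Let $r\ge2$, $N:=2r$ and
$$\Omega:=\{z\in{\rm M}_N(\C)\ |\ z^t=-z,\ z^\ast z<1\}.$$
This domain has rank $r$ and $a=4$. For $r=2$ it is the Lie ball of dimension $6$. The space $\cP_{(j,\dots,j)}$ is spanned by the $j$-th power of the Pfaffian. The signature $(j,\dots,j)$ has $\ell=0$ and $q=j$. So it is regular if $j$ is even or $j\ge r$, and it is exceptional otherwise.

\begin{theorem}
There are a torsion free cocompact lattice $\Gamma\subset G$ and a non-zero symmetric differential $\psi=\phi(z)\,{\rm Pf}(dz)$ of degree $r$ on $\Sigma$. For $j\ge1$, the power $\psi^j$ is the leading term of a holomorphic function on $X$ if and only if $j$ is even or $j\ge r$. The differential $\psi$ itself is not the leading term of any function holomorphic near the diagonal.
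\end{theorem}

\begin{proof}
By Theorem \ref{thm:main} a), b), it is enough to construct $\Gamma$ and $\psi$. We restrict theta constants, a method for producing automorphic forms on compact quotients which is due to Shimura \cite{Sh} and Anderson \cite{An}.

\smallskip
1) {\it The line bundle.} Put
$$J:=\begin{pmatrix}1_N&0\\0&-1_N\end{pmatrix},\qquad S:=\begin{pmatrix}0&1_N\\1_N&0\end{pmatrix}.$$
The group $G_1:=\{g\in{\rm SL}_{2N}(\C)\ |\ g^\ast Jg=J,\ g^tSg=S\}={\rm SO}^\ast(2N)$ maps onto $G$ with finite kernel. To $z\in\Omega$ we attach the span $U_z\subset\C^{2N}$ of the columns of $\binom z{1_N}$. This identifies $\Omega$ with the space of $N$-planes which are isotropic for $S$ and negative for $J$. The cotangent bundle is $\wedge^2U$. Hence the line bundle spanned by ${\rm Pf}(dz)$ is $G_1$-equivariantly isomorphic to $\det U$.

\smallskip
2) {\it The lattice.} Let $L:=\Q(\sqrt2,i)$, let $J':={\rm diag}(1_N,-\sqrt2\cdot1_N)$ and let
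$$\Gamma_0:=\{g\in{\rm SL}_{2N}(\cO_L)\ |\ g^\ast J'g=J',\ g^tSg=S\}.$$
The two complex places of $L$ give $L^{2N}\otimes_\Q\R=V_1\oplus V_2$, with $V_1\cong V_2\cong\C^{2N}$. The change of coordinates ${\rm diag}(1_N,2^{1/4}1_N)$ multiplies $S$ by a scalar. It turns $J'$ into $J$ on $V_1$ and into $1_{2N}$ on $V_2$. So $\Gamma_0$ is an arithmetic subgroup of $G_1\times G_2$, where $G_2\cong{\rm SO}(2N)$ is compact. As $\Gamma_0$ embeds in $G_2$, it has no non-trivial unipotent element. By the compactness criterion for arithmetic groups \cite{BHC}, it projects to a cocompact lattice of $G_1$.

\smallskip
3) {\it The map to a Siegel space.} On the $\Q$-vector space $W:=L^{2N}$ consider the $\Gamma_0$-invariant symplectic form $\omega(x,y):={\rm Tr}_{L/\Q}(i\,y^\ast J'x)$. We have
$$W\otimes\C=V_1\oplus\overline V_1\oplus V_2\oplus\overline V_2,$$
and $\omega$ identifies $\overline V_j$ with $V_j^\ast$. The four summands are orthogonal for the Hermitian form $i\omega(x,\overline y)$. Up to one non-zero real factor, this form restricts to $J'$ on each $V_j$ and to the conjugate of $-J'$ on each $\overline V_j$. Put
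$$\Lambda_z:=U_z\oplus U_z^0\oplus\overline V_2,$$
where $U_z^0\subset V_1^\ast$ is the annihilator of $U_z$. This is a Lagrangian subspace, which depends holomorphically and $\Gamma_0$-equivariantly on $z$. The space $U_z^0$ is the conjugate of the $J$-orthogonal complement of $U_z$, on which $J$ is positive. So $i\omega(x,\overline y)$ is definite on $\Lambda_z$.

Replace $\omega$ by $-\omega$ if necessary and choose a symplectic basis of $W$. Then $\Lambda_z$ is the span of the columns of $\binom{\tau(z)}1$, for a holomorphic map $\tau$ from $\Omega$ to the Siegel upper half space of genus $4N$. Siegel modular forms of weight one are the invariant sections of the determinant of the tautological Lagrangian bundle. As $\Gamma_0$ acts on $V_1$ and $V_2$ with determinant one, we have a $\Gamma_0$-equivariant isomorphism
$$\det\Lambda\cong(\det U)^{\otimes2}.$$

\smallskip
4) {\it The differential.} The theta constants with half-integral characteristics have no common zero, and their squares are modular forms of weight one for the congruence subgroup $\Gamma(4,8)$; see \cite[Chapter V]{I}. Choose one of them, $\theta$, with $\theta\circ\tau\ne0$. The subgroup $\Gamma_1$ of elements of $\Gamma_0$ whose matrices on $W$ lie in $\Gamma(4,8)$ has finite index. By 1) and 3) we obtain a $\Gamma_1$-invariant differential
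$$u(z)\,\theta(\tau(z))^2\,{\rm Pf}(dz)^2,$$
where $u$ is holomorphic and nowhere zero. As $\Omega$ is simply connected, we may put $\psi:=\sqrt u\,(\theta\circ\tau)\,{\rm Pf}(dz)$. The group $\Gamma_1$ acts on $\psi$ by a character with values $\pm1$. We take for $\Gamma$ the image in $G$ of a torsion free subgroup of finite index of the kernel of this character.
\end{proof}

\begin{remark}
We have two comments on this example.

1) The square of $\psi$ visibly extends, for instance to the $\Gamma$-invariant function $\phi(z)\phi(w)\det(z-w)$.

2) Exceptional signatures require $r\ge2$ and $4\mid a$. So $6$ is the smallest dimension of a compact quotient on which some symmetric differential fails to extend.
\end{remark}

\section{Polynomials on a bounded symmetric domain.}\label{sec:poly}

In this section we prove Lemma \ref{lemma:poly}. We use the following known results.

\smallskip
i) (Faraut-Kor\'anyi, \cite[\S3]{FK}.) The function $h(w,w)^{\nu-p}$ is integrable on $\Omega$ for $\nu>p-1$. The spaces $\cP_k$ are orthogonal for the inner product $\langle\ ,\ \rangle_\nu$ of $L^2(\mu_\nu)$, and $\langle f,f'\rangle_\nu=\langle f,f'\rangle/(\nu)_k$ on $\cP_k$. If $K_k$ is the reproducing kernel of $\cP_k$ for the Fischer product, then $h(w,w)^{-s}=\sum_k(s)_kK_k(w,w)$ on $\Omega$.

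\smallskip
ii) (The Pieri rule, see \cite{U} and the explicit coefficients in \cite{AZ}.) The operators $\pi_kw_i\pi_{k'}$, $1\le i\le n$, are not all zero if and only if $k'\nearrow k$.

\smallskip
iii) (See \cite{Lo}.) The $j$-th coordinate of $Q(w)e_i$ is symmetric in $i$ and $j$, and the divergence of the vector field $Q(w)e_i$ is $p\,w_i$. On $\Omega$ we have $\sum|w_i|^2<r$.

\begin{proof}[Proof of Lemma \ref{lemma:poly}.]
a) The operators $f\mapsto(\det g')^{\nu/p}\,f\circ g$, $g\in G$, preserve $\langle\ ,\ \rangle_\nu$. We differentiate along $\xi_{e_i}$ and use iii). We find that $\partial_i-Y_i-\nu w_i$ is skew-symmetric on polynomials. Let $f'\in\cP_{k'}$ and $f\in\cP_k$ with $|k|=|k'|+1$. Then $\langle(Y_i+\nu w_i)f',f\rangle_\nu=\langle f',\partial_if\rangle_\nu$. By i) this says that
$$\langle Y_if',f\rangle=\Bigl(\frac{(\nu)_k}{(\nu)_{k'}}-\nu\Bigr)\langle w_if',f\rangle .$$
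By ii) the right hand side vanishes unless $k'\nearrow k$, and in that case the factor in parentheses is $\kappa$. The operator $\sum_i\partial_i\pi_kw_i$ commutes with $K$, so it acts on $\cP_{k'}$ by a scalar $\beta$. This scalar is positive by ii).

\smallskip
b) In the same way, $\sum_iw_i\pi_{k'}\partial_i$ acts on $\cP_k$ by a scalar. Comparing traces, we see that this scalar is $\beta d_{k'}/d_k=\beta^\ast$. The first relation is therefore Euler's identity.

The operator $D:=\sum_iY_i\partial_i$ commutes with $K$, and by a) it acts on $\cP_k$ by the scalar $c''(k):=\sum\kappa\beta^\ast$. By iii) we have
$$[D,w_j]=Y_j+\sum_i(Y_iw_j)\,\partial_i=2Y_j .$$
Together with a), this gives $c''(k)-c''(k')=2\kappa$ whenever $k'\nearrow k$. As $c''(0)=0$, we get $c''(k)=c(k)$. This is the second relation, and it is also the fact used in Lemma \ref{lemma:laplace}.

Let $w_i^\ast$ be the adjoint of multiplication by $w_i$ on the space of holomorphic functions in $L^2(\mu_p)$. By i), for $f\in\cP_k$ we have $w_i^\ast f=\sum_{k'\nearrow k}\pi_{k'}\partial_if/(p+\kappa)$. Hence
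$$\sum_i\|w_i^\ast f\|_p^2=\|f\|^2_p\sum_{k'\nearrow k}\frac{\beta^\ast}{p+\kappa} .$$
Each $w_i^\ast$ has norm at most $\sqrt r$ by iii), and the third relation follows.

\smallskip
c) The two sums are the scalars by which $\sum\partial_iw_i$ and $\sum\partial_iY_i$ act on $\cP_{k'}$. The first scalar is $n+|k'|$. For the second we write $\sum\partial_iY_i=D+\sum[\partial_i,Y_i]$. The last term is a linear vector field commuting with $K$, so it is a multiple of the Euler field. By iii) its divergence is $np$, so the multiple is $p$.

\smallskip
d) By i), for $\sigma>p-1$ we have
$$\sum_kd_k\frac{(p)_k}{(p+\sigma)_k}=\int_\Omega h(w,w)^{-p}\,d\mu_{p+\sigma}(w)<\infty .$$
By Stirling's formula, applied to each row, $(p)_k/(p+\sigma)_k$ is bounded below by a positive multiple of $\prod_j(1+k_j)^{-\sigma}$.
\end{proof}

\begin{thebibliography}{EHW}

\bibitem[A]{A} M.~Adachi: \emph{On weighted Bergman spaces of a domain with Levi-flat boundary}, Trans. Amer. Math. Soc. {\bf 374}, 7499--7524 (2021).

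\bibitem[An]{An} G.~W.~Anderson: \emph{Theta functions and holomorphic differential forms on compact quotients of bounded symmetric domains}, Duke Math. J. {\bf 50}, 1137--1170 (1983).

\bibitem[AZ]{AZ} J.~Arazy, G.~Zhang: \emph{Homogeneous multiplication operators on bounded symmetric domains}, J. Funct. Anal. {\bf 202}, 44--66 (2003).

\bibitem[BGG]{BGG} I.~N.~Bernstein, I.~M.~Gelfand, S.~I.~Gelfand: \emph{Differential operators on the base affine space and a study of $\fg$-modules}, in Lie groups and their representations (Budapest, 1971), 21--64, Halsted, New York (1975).

\bibitem[BHC]{BHC} A.~Borel, Harish-Chandra: \emph{Arithmetic subgroups of algebraic groups}, Ann. of Math. {\bf 75}, 485--535 (1962).

\bibitem[CS]{CS} A.~\v Cap, V.~Sou\v cek: \emph{Curved Casimir operators and the BGG machinery}, SIGMA {\bf 3}, paper 111 (2007).

\bibitem[DO]{DO} F.~A.~Dolan, H.~Osborn: \emph{Conformal partial waves and the operator product expansion}, Nuclear Phys. B {\bf 678}, 491--507 (2004).

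\bibitem[EHW]{EHW} T.~Enright, R.~Howe, N.~Wallach: \emph{A classification of unitary highest weight modules}, in Representation theory of reductive groups, Progr. Math. {\bf 40}, 97--143, Birkh\"auser (1983).

\bibitem[FK]{FK} J.~Faraut, A.~Kor\'anyi: \emph{Function spaces and reproducing kernels on bounded symmetric domains}, J. Funct. Anal. {\bf 88}, 64--89 (1990).

\bibitem[I]{I} J.~Igusa: \emph{Theta functions}, Grundlehren Math. Wiss. {\bf 194}, Springer (1972).

\bibitem[KP]{KP} T.~Kobayashi, M.~Pevzner: \emph{Inversion of Rankin-Cohen operators via holographic transform}, Ann. Inst. Fourier {\bf 70}, 2131--2190 (2020).

\bibitem[La]{La} R.~P.~Langlands: \emph{The dimension of spaces of automorphic forms}, Amer. J. Math. {\bf 85}, 99--125 (1963).

\bibitem[LS1]{LS1} S.~Lee, A.~Seo: \emph{Symmetric differentials and jets extension of $L^2$ holomorphic functions}, Indiana Univ. Math. J. {\bf 72}, 1239--1272 (2023).

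\bibitem[LS2]{LS2} S.~Lee, A.~Seo: \emph{Weighted $L^2$ holomorphic functions on ball-fiber bundles over compact K\"ahler manifolds}, J. Geom. Anal. {\bf 33}, paper 233 (2023).

\bibitem[LS3]{LS3} S.~Lee, A.~Seo: \emph{Cohomology isomorphism of symmetric power of cotangent bundle of ball quotient and its toroidal compactification}, arXiv:2311.01931 (2023).

\bibitem[LS4]{LS4} S.~Lee, A.~Seo: \emph{Symmetric differentials and jets extension of $L^2$ holomorphic functions II: Explicit form}, arXiv:2511.14177 (2025).

\bibitem[Lo]{Lo} O.~Loos: \emph{Bounded symmetric domains and Jordan pairs}, Lecture notes, University of California, Irvine (1977).

\bibitem[Na]{Na} R.~Nakahama: \emph{Construction of intertwining operators between holomorphic discrete series representations}, SIGMA {\bf 15}, paper 036 (2019).

\bibitem[Ne]{Ne} E.~Nelson: \emph{Analytic vectors}, Ann. of Math. {\bf 70}, 572--615 (1959).

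\bibitem[OO]{OO} K.~Okamoto, H.~Ozeki: \emph{On square-integrable $\db$-cohomology spaces attached to hermitian symmetric spaces}, Osaka J. Math. {\bf 4}, 95--110 (1967).

\bibitem[PZ]{PZ} L.~Peng, G.~Zhang: \emph{Tensor products of holomorphic representations and bilinear differential operators}, J. Funct. Anal. {\bf 210}, 171--192 (2004).

\bibitem[S]{S} W.~Schmid: \emph{Die Randwerte holomorpher Funktionen auf hermitesch symmetrischen R\"aumen}, Invent. Math. {\bf 9}, 61--80 (1969).

\bibitem[Sh]{Sh} G.~Shimura: \emph{Automorphic forms and the periods of abelian varieties}, J. Math. Soc. Japan {\bf 31}, 561--592 (1979).

\bibitem[U]{U} H.~Upmeier: \emph{Toeplitz operators on bounded symmetric domains}, Trans. Amer. Math. Soc. {\bf 280}, 221--237 (1983).

\end{thebibliography}
\end{document}
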